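\documentclass[]{revtex4}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{The conformal gauge to a Gribov-free derivative gauge for worldsheet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal and derivative gauges of chiral worldsheet gravity are compared non-perturbatively on a Lorentzian cylinder. The local, scale-covariant derivative gauges of evolution type are $\bar\partial h=\alpha h\partial h$, and the usual one has $\alpha=0$. We prove that every gauge with $\alpha\neq1$ misses open sets of gauge orbits arbitrarily close to $h=0$ and has solutions violating the Virasoro constraint. The gauge $\alpha=1$ meets every orbit exactly once and always retains the constraint. We connect it to the conformal gauge, for any background, through gauges with the same properties, and map the BRST actions to each other exactly and off shell. The new gauge extends to the non-chiral closed string. For induced $W_N$ gravity with vacuum monodromy, a continuous global gauge exists only for $N=2$.
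\end{abstract}

\maketitle

\section{Introduction}

When the conformal gauge $h=h_{back}$ is imposed in the action of worldsheet gravity, the Virasoro constraint ceases to be a field equation. Mohayaee, Pope, Stelle and Xu \cite{rm} therefore proposed the derivative gauge $\bar\partial h=0$, an analogue of the proper-time gauge \cite{teit}. They reasoned that a gauge parameter must vanish at the initial and final times. A derivative gauge leads to a second-order equation for the parameter, which has room for both conditions. This counting does not show that the boundary value problem has a solution, or only one.

Upadhyay \cite{up} related the two gauges by a finite field-dependent BRST (FFBRST) transformation \cite{jm,ll}, and concluded that the difficulty with the constraint is a gauge artifact. Pandey and Mandal \cite{pm} treated the harmonic gauge of the string in the same way. These calculations are formal and do not ask which gauge orbits each gauge contains. Formal gauge independence can fail \cite{gov,lm}, in particular when there is a Gribov problem \cite{grib,singer}. Global gauge fixing has been studied for Euclidean surfaces \cite{bz}, and for the conformal gauge on infinite Lorentzian strips \cite{kat}. Neither setting has the two end-point conditions that motivate the derivative gauge.

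In this work we solve the problem with those conditions imposed. The gauge $\bar\partial h=0$ turns out to be unattainable in general, and it does not restore the Virasoro constraint. Both defects are removed by one additional term:
\begin{equation}
\bar\partial h-h\partial h=0. \label{straight}
\end{equation}
No other coefficient of this term works. We then replace the formal mapping of \cite{up} by an exact one, from the conformal gauge to (\ref{straight}). It identifies the modes responsible for the loss of the constraint.

Some of our tools come from the theory of diffeomorphism groups. Equation (\ref{straight}) is the inviscid Burgers equation, whose relation to linear interpolation of diffeomorphisms is well known \cite{mccann,lmt}. The unattainability of $\bar\partial h=0$ reduces to the classical fact that few diffeomorphisms of the circle lie on flows \cite{kopell,milnor}. Our proof extends the classical comparison of two hyperbolic fixed points to all the equations $\bar\partial h=\alpha h\partial h$ with $\alpha\ne1$. The case $\alpha=3$ is the geodesic equation of the right-invariant $L^2$ metric, whose exponential map is known not to be a $C^1$ local diffeomorphism \cite{ck}. Our result shows that its image is not even dense in any neighbourhood of the identity.

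Section II describes the gauge orbits and the requirements on a gauge. Section III tests the conformal and derivative gauges against them. Section IV constructs the exact mapping. Section V treats the closed string and $W_N$ gravity, and Section VI concludes.

\section{Gauge orbits and BRST actions: Methodology}

As in \cite{rm}, we regard $z$ and $\bar z$ as independent, with $t=\bar z$ the evolution parameter. We take both to be real, with $0\le t\le1$ and $z\sim z+2\pi$. All fields are smooth, and spaces of fields carry the $C^\infty$ topology. The action is
\begin{equation}
I_0=-\frac1{2\pi}\int d^2z\;\nabla\varphi\cdot\partial\varphi,\qquad \nabla=\bar\partial-h\partial ,
\end{equation}
where the target space has signature $(-,+,\dots,+)$ and dimension at least two. The field equations are
\begin{equation}
\partial\nabla\varphi=0,\qquad T\equiv-\tfrac12\partial\varphi\cdot\partial\varphi=0. \label{eom}
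\end{equation}
The second is the Virasoro constraint.

Let $\mathcal D$ be the group of smooth maps $f:\mathbb R\to\mathbb R$ with $f'>0$ and $f(z+2\pi)=f(z)+2\pi$. It is a convex set. A gauge transformation is a smooth path $g(t,\cdot)$ in $\mathcal D$ which equals the identity at $t=0$ and $t=1$. It acts by
\begin{equation}
\varphi^g=\varphi\circ g,\qquad h^g=\frac{h\circ g+\bar\partial g}{\partial g}.
\end{equation}
Compositions and inverses are always taken at fixed $t$. For $g=z+\varepsilon$ we recover $\delta h=\bar\partial\varepsilon+\varepsilon\partial h-h\partial\varepsilon$.

Following Polyakov \cite{poly}, we describe $h$ by a family of diffeomorphisms. Define the light rays $X(t,\sigma)$ and their \emph{holonomy} $f\in\mathcal D$ by
\begin{equation}
X_t=-h\circ X,\qquad X(0,\sigma)=\sigma,\qquad f(\sigma)=X(1,\sigma).
\end{equation}
Subscripts $t$ and $\sigma$ denote derivatives. For any function $F$,
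\begin{equation}
\partial_t(F\circ X)=(\nabla F)\circ X,\qquad \partial_tX_\sigma=-(\partial h\circ X)X_\sigma . \label{chain}
\end{equation}
The matter equation in (\ref{eom}) gives $\nabla T=2(\partial h)T$, and therefore
\begin{equation}
T\circ X=T(0,\sigma)\,X_\sigma^{-2}. \label{transport}
\end{equation}

\begin{lemma}\label{orbits}
Two fields $h$ and $\tilde h$ are gauge equivalent if and only if they have the same holonomy. The transformation relating them is unique. Every $f\in\mathcal D$ is a holonomy.
\end{lemma}
\begin{proof}
The map $h\mapsto X$ is a bijection onto the smooth paths in $\mathcal D$ starting at the identity. The rays of $h^g$ are $g^{-1}\circ X$. Hence $\tilde h=h^g$ means $g=X\circ\tilde X^{-1}$, and this is the identity at $t=1$ exactly when $f=\tilde f$. The path
\begin{equation}
X=\sigma+t\,\big(f(\sigma)-\sigma\big) \label{line}
\end{equation}
lies in $\mathcal D$ by convexity and has holonomy $f$.
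\end{proof}

The BRST differential, acting from the left, is
\begin{equation}
s\varphi=c\partial\varphi,\quad sh=\bar\partial c+c\partial h-h\partial c,\quad sc=c\partial c,\quad sb=\pi_h,\quad s\pi_h=0 .
\end{equation}
It gives $sX=-c\circ X$. A gauge condition $G(h)=0$, whose solution set we call its \emph{slice}, defines the action
\begin{equation}
I[G]=I_0+\frac1\pi\int d^2z\;s(bG)=I_0+\frac1\pi\int d^2z\,\big(\pi_hG-b\,sG\big). \label{IG}
\end{equation}
At $t=0,1$ the matter fields are held fixed, $h$ is free and $c=0$. If $G$ contains $\bar\partial h$, we also impose the standard conditions $b=\pi_h=0$ there. The condition on $\pi_h$ is the natural boundary condition for a free $h$.

We call a gauge \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] Its slice meets each gauge orbit exactly once.
\item[(A2)] At no point of the slice does the Faddeev--Popov operator $c\mapsto sG$ have a zero mode vanishing at both ends.
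\item[(A3)] The field equations of $I[G]$ imply $T=0$.
\end{enumerate}

The FFBRST method \cite{jm} follows a path of gauges $G^{(\kappa)}$, $0\le\kappa\le1$, by BRST transformations with parameter $\Theta'\propto\int d^2z\,b\,\partial_\kappa G^{(\kappa)}$. Since $sf=-c(1,f)=0$, these transformations leave the holonomy unchanged. An equivalence that covers observables depending on $f$ thus requires the slices to meet the same orbits. We shall look for a path of admissible gauges.

\section{BRST gauge fixing of Virasoro gravity}

\subsection{Conventional gauge}

For $G=h-h_{back}$, equation (\ref{IG}) is the conventional action of \cite{rm,up}. Its slice meets only the orbit with the holonomy of $h_{back}$, so (A1) fails. For vanishing ghosts the $h$ equation is $\pi_h=T$, so (A3) fails as well.

\subsection{Derivative gauges}

Consider the local conditions of evolution type, $\bar\partial h=F(h,\partial h,\dots,\partial^rh)$, with $F$ smooth on $\mathbb R^{r+1}$. We ask that the condition share the covariance of the Lagrangian under boosts and dilatations,
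\[
z\to\lambda z,\qquad \bar z\to\bar\lambda\bar z,\qquad h\to(\lambda/\bar\lambda)h\qquad(\lambda,\bar\lambda>0).
\]
The $\bar\lambda$ scaling makes $F$ homogeneous of degree two, and hence a quadratic form, since it is smooth at the origin. The $\lambda$ scaling allows $\partial^ih\,\partial^jh$ only for $i+j=1$. The covariant gauges are therefore
\begin{equation}
G_\alpha=\bar\partial h-\alpha h\partial h,\qquad \alpha\in\mathbb R .
\end{equation}
The gauge of \cite{rm,up} is $G_0$.

\begin{theorem}\label{nogo}
Let $\alpha\neq1$. Every neighbourhood of $h=0$ contains:
\begin{enumerate}
\item[(a)] a point of the slice of $G_\alpha$ at which the Faddeev--Popov operator has a zero mode, and at which the field equations of $I[G_\alpha]$ have a solution with $T\ne0$;
\item[(b)] a nonempty open set of fields whose gauge orbits do not meet the slice at all.
\end{enumerate}
Thus each of (A1)--(A3) fails.
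\end{theorem}

\begin{proof}[Proof of (a)]
For $b=c=0$ the field equations are
\begin{equation}
G_\alpha=0,\qquad \partial\nabla\varphi=0,\qquad(\bar\partial-\alpha h\partial)\pi_h=-T. \label{alphaeom}
\end{equation}
Let $n$ be a positive integer, and put
\[
h=a=\frac{\pi}{(1-\alpha)n},\qquad \xi=z+at,\qquad \chi=\sin2n\xi-\sin 2n(z+\alpha at).
\]
The function $\chi$ vanishes at $t=0$. It also vanishes at $t=1$, because $2n(1-\alpha)a=2\pi$. It is annihilated by the Faddeev--Popov operator, which here is $(\bar\partial-\alpha a\partial)(\bar\partial-a\partial)$. Now take
\begin{equation}
\varphi^0=\frac\epsilon n\sin n\xi,\qquad \varphi^1=\frac\epsilon n\cos n\xi,\qquad \pi_h=-\frac{\epsilon^2}{4\pi}\chi ,
\end{equation}
with the other matter fields zero. Then $\nabla\varphi=0$ and $T=\frac12\epsilon^2\cos2n\xi$. Since $(\bar\partial-\alpha a\partial)\chi=2\pi\cos2n\xi$, all of (\ref{alphaeom}) holds. Finally, $a\to0$ as $n\to\infty$.
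\end{proof}

Part (b) must exclude every field in the slice, however large. We first turn the gauge condition into a condition on a map of the plane.

Let $G_\alpha(h)=0$, and put $v=-h(0,\cdot)$. The field $h$ is constant along the characteristics $dz/dt=-\alpha h$, so
\begin{equation}
h\big(t,x+\alpha tv(x)\big)=-v(x). \label{char}
\end{equation}
Also $\nabla h=(\alpha-1)h\partial h$. By (\ref{chain}), $(h\circ X)X_\sigma^{\alpha-1}$ is then independent of $t$, that is,
\begin{equation}
X_t=v(\sigma)X_\sigma^{1-\alpha}. \label{first}
\end{equation}
Comparing (\ref{char}) and (\ref{first}) at $t=1$ gives $v(\sigma)=v(x)f'(\sigma)^{\alpha-1}$ whenever $f(\sigma)=x+\alpha v(x)$. Hence the diffeomorphism of $\mathbb R^2$
\begin{equation}
K_f(x,w)=\big(\sigma,\;wf'(\sigma)^{\alpha-1}\big),\qquad \sigma=f^{-1}(x+\alpha w), \label{K}
\end{equation}
maps the graph $\Gamma_v$ of $v$ onto itself. On the graph it acts by $\rho=f^{-1}\circ(\mathrm{id}+\alpha v)$. This lies in $\mathcal D$, because $\mathrm{id}+\alpha v$ is the time-one map of the characteristic flow.

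Near a hyperbolic fixed point, $f$ determines $v$ in a stable way.

\begin{lemma}\label{rigid}
Let $\alpha\ne1$. Let $h_*$ and $h_n$, $n=1,2,\dots$, lie in the slice of $G_\alpha$, with data $(v_*,f_*)$ and $(v_n,f_n)$. Suppose that $f_*(p)=p$, that $f_*'(p)\neq1$, and that $f_n\to f_*$ in $C^\infty$ near $p$. Then $v_n\to v_*$ uniformly on a neighbourhood of $p$.
\end{lemma}

\begin{proof}
For large $n$, $f_n$ has a fixed point $p_n\to p$. Translations of $z$ preserve the slice, so we may assume $p_n=p=0$. In the first two steps, $(v,f)$ is any one of the pairs and $\mu=f'(0)\ne1$.

\emph{Step 1: Taylor coefficients.} By (\ref{first}), $f(\sigma)-\sigma$ has the sign of $v(\sigma)$. Thus $v(0)=0$ and $X(t,0)=0$. Let $a_j$ and $J_j(t)$ be the Taylor coefficients of $v$ and $X$ at $\sigma=0$. At first order, (\ref{first}) reads $\dot J_1=a_1J_1^{1-\alpha}$, so
\begin{equation}
a_1=\int_1^\mu J^{\alpha-1}dJ,\qquad 1+\alpha a_1=\mu^\alpha. \label{a1}
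\end{equation}
For $j\ge2$ it reads
\[
\dot J_j=(1-\alpha)ja_1J_1^{-\alpha}J_j+a_jJ_1^{1-\alpha}+R_j,\qquad J_j(0)=0,
\]
where $R_j$ involves only $a_i$ and $J_i$ with $i<j$. So $J_j(1)$ is an affine function of $a_j$ with positive slope, and its coefficients depend continuously on $a_1,\dots,a_{j-1}$. By induction, each $a_j$ is a continuous function of the first $j$ Taylor coefficients of $f$.

Fix an integer $k\geq2$ with $k|\alpha-1|>1$, and let $q$ be the Taylor polynomial of $v$ of degree $k$. We have shown that $q_n\to q_*$.

\emph{Step 2: reduction to a saddle.} Introduce coordinates $(x,\zeta)$ by $w=q(x)+x^k\zeta$. By (\ref{a1}), the first component of $K_f$ is $\sigma=xA(x,\zeta)$, where $A$ is smooth and
\[
A(0,\zeta)=\nu\equiv\mu^{\alpha-1}.
\]
The new value of $\zeta$ is $E/\sigma^k$, with $E(x,w)=wf'(\sigma)^{\alpha-1}-q(\sigma)$. On $\Gamma_v$ we have $E=v(\sigma)-q(\sigma)=O(x^{k+1})$. Moreover,
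\[
\partial_wE(0,0)=\mu^{\alpha-1}-\alpha a_1/\mu=1/\mu,\qquad w-v(x)=x^k\zeta+O(x^{k+1}).
\]
Hence $E=x^k\zeta/\mu+O(x^{k+1})$. In the new coordinates, $K_f$ therefore extends across $x=0$ to the smooth local diffeomorphism
\[
\hat K(x,\zeta)=\big(xA,\;x^{-k}E/A^k\big).
\]
It fixes the origin, where its derivative is triangular with eigenvalues
\[
\nu=\mu^{\alpha-1},\qquad \mu^{-1}\nu^{-k}=\mu^{-1-k(\alpha-1)}.
\]
The second belongs to the $\zeta$ axis. By the choice of $k$, the two lie on opposite sides of $1$.

Division by $x^k$ is continuous in $C^\infty$ on functions vanishing to order $k$ at $x=0$. With Step 1, this gives $\hat K_n\to\hat K_*$ in $C^\infty$ on a fixed neighbourhood of the origin.

\emph{Step 3: stable manifolds.} Assume $\nu_*<1$; otherwise use the inverse maps. We apply the stable manifold theorem \cite{pdm}. It says that the points whose forward orbits stay near a hyperbolic fixed point converge to it and form a manifold tangent to the contracting eigenspace, and that this manifold depends continuously on the map in the $C^1$ topology. The local stable manifolds of $\hat K_n$ and $\hat K_*$ are thus graphs $\zeta_n(x)$ and $\zeta_*(x)$ over a common interval $|x|\le\delta$, and $\zeta_n\to\zeta_*$ uniformly.

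The curve $\zeta=(v_n-q_n)/x^k$ is smooth, invariant and passes through the origin. Its points near the origin converge to the origin, because $\rho_n'(0)=\nu_n<1$. It therefore agrees with $\zeta_n$ on some interval about $0$, which may depend on $n$. Every point of the local stable manifold is carried into that interval by iteration, and $\Gamma_{v_n}$ is invariant under $K_{f_n}^{-1}$. Hence $v_n=q_n+x^k\zeta_n$ on the whole interval $|x|\le\delta$. The same holds for $v_*$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}(b)]
Take $v_*(x)=\epsilon\sin x$ with $\epsilon>0$ and $|\alpha|\epsilon<1$. Then (\ref{char}) defines a smooth field $h_*$ in the slice, and $f_*\to\mathrm{id}$ as $\epsilon\to0$. The points $0$ and $\pi$ are fixed by $f_*$, and by (\ref{a1}) their multipliers differ from $1$.

For $0<z<\pi$ we have $h_*<0$. Along a characteristic in this region, the ray label $X^{-1}(t,z)$ changes at the nonzero rate $(1-\alpha)h_*/X_\sigma$. So $\rho_*$ has no fixed point in $(0,\pi)$. The points $x_j=\rho_*^j(\pi/2)$, $j\in\mathbb Z$, therefore run monotonically from one end of this interval to the other. Put $P_j=(x_j,v_*(x_j))$.

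Choose a closed interval $U\subset(0,\pi)$ centred at $x_0$ and containing no other $x_j$. Choose $f\in\mathcal D$, as close to $f_*$ as we please, which equals $f_*$ outside $U+2\pi\mathbb Z$ and satisfies
\[
f(x_0)=f_*(x_0),\qquad f'(x_0)\ne f_*'(x_0).
\]
By (\ref{K}), $K_f^{-1}=K_{f_*}^{-1}$ near $P_j$ for every $j\neq0$. On the other hand,
\begin{equation}
K_f(P_{-1})=(x_0,w_0),\qquad w_0=v_*(x_{-1})f'(x_0)^{\alpha-1}\neq v_*(x_0). \label{mismatch}
\end{equation}

Suppose that $f$ is a limit of holonomies $f_n$ of fields in the slice. Lemma \ref{rigid} applies at $0$ and at $\pi$. For a large fixed $M$ it gives $v_n\to v_*$ uniformly near $x_M$ and near $x_{-M}$.

Apply $K_{f_n}^{-M}$ to the graph of $v_n$ over a small interval about $x_M$. The resulting arcs lie in $\Gamma_{v_n}$ and converge uniformly to an arc of $\Gamma_{v_*}$ with $P_0$ in its interior. By the intermediate value theorem their projections eventually cover a fixed interval about $x_0$, and $v_n\to v_*$ uniformly on that interval.

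However, the points $K_{f_n}^M(x_{-M},v_n(x_{-M}))$ also lie in $\Gamma_{v_n}$, and they converge to $(x_0,w_0)$. This contradicts (\ref{mismatch}).

An open neighbourhood of $f$ thus contains no holonomy of a field in the slice. Its preimage under the continuous map $h\mapsto f$ is open, and by Lemma \ref{orbits} it consists of missed orbits. It contains the field defined by (\ref{line}), which tends to zero as $f\to\mathrm{id}$.
\end{proof}

\section{Exact transformation for Virasoro gravity}

The remaining case is $G_1=\nabla h$. Since $G_1\circ X=-X_{tt}$, this gauge says that the light rays are straight, and we call it the \emph{straight-ray gauge}. We now connect it to the conformal gauge with an arbitrary smooth background.

For $0\le\kappa\le1$ let $y(t,z)$ solve
\begin{equation}
\bar\partial y=(1-\kappa)h_{back}\,\partial y,\qquad y(0,z)=z .
\end{equation}
This is the inverse of the ray map of $(1-\kappa)h_{back}$. It does not depend on the dynamical fields, and $\partial y>0$. Define
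\begin{equation}
G^{(\kappa)}=-\frac1{\partial y}\Big[\kappa\nabla^2y+(1-\kappa)\nabla y\Big]. \label{family}
\end{equation}
This expression is local in $h$. Since $\nabla y=[(1-\kappa)h_{back}-h]\partial y$, its end points are
\[
G^{(0)}=h-h_{back},\qquad G^{(1)}=\bar\partial h-h\partial h .
\]
For $h_{back}=0$ the path is linear in $\kappa$. In the normalization of \cite{up} it then corresponds to the FFBRST parameter
\begin{equation}
\Theta'=-\frac1\pi\int d^2z\;b\,\big(h-\bar\partial h+h\partial h\big),
\end{equation}
which differs from the parameter used there by its last term.

We introduce the finite field-dependent change of variables
\begin{equation}
\begin{gathered}
\Phi=\varphi\circ X,\qquad Z=y\circ X,\qquad C=-(c\,\partial y)\circ X,\\
B=-X_\sigma\Big(\frac b{\partial y}\Big)\circ X,\qquad
\Pi=-X_\sigma\Big[\frac{\pi_h}{\partial y}-\partial\Big(\frac{cb}{\partial y}\Big)\Big]\circ X .
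\end{gathered}\label{map}
\end{equation}
It is invertible: $Z$ determines $X$ and $h$, and the other fields then follow in the order written. The fields $C,B,\Pi$ vanish at the ends exactly when $c,b,\pi_h$ do. Put
\[
L_\kappa=\kappa\partial_t^2+(1-\kappa)\partial_t ,
\]
and, for $\kappa>0$,
\[
m=\frac{1-\kappa}\kappa,\qquad \theta_\kappa(t)=\frac{1-e^{-mt}}{1-e^{-m}},\qquad\theta_1(t)=t .
\]

\begin{theorem}\label{main}
For every smooth $h_{back}$ the following statements hold.
\begin{enumerate}
\item[(a)] For $0\le\kappa\le1$, the variables (\ref{map}) make the action quadratic off shell:
\begin{equation}
I[G^{(\kappa)}]=\frac1\pi\int dt\,d\sigma\,\Big(-\tfrac12\Phi_t\cdot\Phi_\sigma+\Pi L_\kappa Z-BL_\kappa C\Big). \label{free}
\end{equation}
The BRST transformations become $sZ=C$, $sB=\Pi$ and $s\Phi=sC=s\Pi=0$.
\item[(b)] For $0<\kappa\le1$, the substitution
\begin{equation}
\hat B=(1-\kappa-\kappa\partial_t)B,\qquad \hat\Pi=(1-\kappa-\kappa\partial_t)\Pi \label{hat}
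\end{equation}
commutes with $s$ and turns (\ref{free}) into the conformal-gauge action, namely (\ref{free}) at $\kappa=0$. It is a bijection onto the fields satisfying
\begin{equation}
\int_0^1e^{-mt}\hat B\,dt=\int_0^1e^{-mt}\hat\Pi\,dt=0\quad\text{for every }\sigma. \label{modes}
\end{equation}
\item[(c)] For $0<\kappa\le1$, the gauge $G^{(\kappa)}$ is admissible. The orbit with holonomy $f$ is represented by
\begin{equation}
Z=\sigma+\theta_\kappa(t)\big[y(1,f(\sigma))-\sigma\big]. \label{rep}
\end{equation}
The field equations are equivalent to (\ref{eom}) together with $G^{(\kappa)}=0$ and $b=c=\pi_h=0$.
\item[(d)] As $\kappa\to0$, the representative of each orbit tends to $h_{back}$, uniformly on $t\ge t_0$ for every $t_0>0$.
\end{enumerate}
In particular, $G_\alpha$ is admissible if and only if $\alpha=1$.
\end{theorem}

\begin{proof}
(a) From $sX=-c\circ X$ we get $s\Phi=0$ and $sZ=C$. For $\beta=b/\partial y$,
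\[
s\big(X_\sigma\,\beta\circ X\big)=X_\sigma\big[s\beta-\partial(c\beta)\big]\circ X ,
\]
so $sB=\Pi$. Nilpotency gives $sC=s\Pi=0$.

Now change the integration variable by $z=X(t,\sigma)$. By (\ref{chain}),
\[
dz\,\nabla\varphi\cdot\partial\varphi=d\sigma\,\Phi_t\cdot\Phi_\sigma,\qquad
G^{(\kappa)}\circ X=-\frac{L_\kappa Z}{(\partial y)\circ X}.
\]
Thus $\int d^2z\,bG^{(\kappa)}=\int dt\,d\sigma\,BL_\kappa Z$. Applying $s$ gives (\ref{free}).

(b) Write $L_\kappa=(\kappa\partial_t+1-\kappa)\partial_t$ and integrate by parts once. There are no boundary terms, because $B$ and $\Pi$ vanish at the ends. The last two terms of (\ref{free}) become $\hat\Pi Z_t-\hat BC_t$, as required.

We have $\hat B=-\kappa e^{mt}\partial_t(e^{-mt}B)$. Given $\hat B$, this has a unique solution with $B=0$ at $t=0$. The solution vanishes at $t=1$ exactly when (\ref{modes}) holds. The same argument applies to $\Pi$.

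(c) The kernel of $L_\kappa$ is spanned by $1$ and $\theta_\kappa$. So (\ref{rep}) is the only solution of $L_\kappa Z=0$ with the end values required by $f$. Since $0\le\theta_\kappa\le1$, it is a convex combination of two elements of $\mathcal D$ at each time. It therefore defines a smooth field $h$, and Lemma \ref{orbits} gives (A1).

On the slice, $sG^{(\kappa)}=0$ is equivalent to $L_\kappa C=0$. The boundary conditions force $C=0$, which is (A2).

We turn to the field equations. The $\pi_h$ equation is $G^{(\kappa)}=0$. The ghost equations are then $L_\kappa C=0$ and $\kappa B_{tt}-(1-\kappa)B_t=0$, so $c=b=0$. Varying (\ref{family}) gives
\[
\delta G^{(\kappa)}=\kappa\nabla\delta h+r\,\delta h,\qquad
r=1-\kappa+\kappa\,\frac{\nabla\partial y+\partial\nabla y}{\partial y}.
\]
The $h$ equation is therefore
\begin{equation}
\kappa\nabla\pi_h-(r+\kappa\partial h)\pi_h=-T. \label{pi}
\end{equation}
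This is an ordinary differential equation along each light ray. With a positive integrating factor $\omega$ it reads $\kappa\partial_t(\omega\,\pi_h\circ X)=-\omega\,T\circ X$. We integrate over $t$, using (\ref{transport}) and the boundary conditions on $\pi_h$, and find
\[
0=T(0,\sigma)\int_0^1\omega X_\sigma^{-2}\,dt .
\]
The integral is positive, so $T=0$ everywhere. This proves (A3), and (\ref{pi}) then gives $\pi_h=0$. Conversely, a solution of (\ref{eom}) in the slice, with $b=c=\pi_h=0$, satisfies all the field equations.

(d) On the representative (\ref{rep}),
\[
\big[h-(1-\kappa)h_{back}\big]\circ X=-\,\theta_\kappa'(t)\,\frac{y(1,f(\sigma))-\sigma}{(\partial y)\circ X}.
\]
The fraction is bounded uniformly in $\kappa$, because $y$ depends smoothly on $\kappa\in[0,1]$. The factor $\theta'_\kappa=me^{-mt}/(1-e^{-m})$ tends to zero uniformly for $t\ge t_0$.

The last assertion combines (c) at $\kappa=1$ with Theorem \ref{nogo}.
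\end{proof}

Part (b) gives the precise relation between the two gauges. The straight-ray action is the conformal-gauge action with one mode of the multiplier, and one mode of the antighost, removed on each light ray. In the conformal gauge that multiplier mode contributes $\hat\Pi(\sigma)[Z(1,\sigma)-\sigma]$, which freezes the holonomy. Once it is removed, the holonomy is varied and the Virasoro constraint follows. Part (d) shows how the conformal gauge arises as a limit: the holonomy is squeezed into a boundary layer of width of order $\kappa$.

\section{The closed string and $W_N$ gravity}

\subsection{The non-chiral closed string}

The chiral model presupposes a preliminary gauge choice, whose legitimacy was left open in \cite{rm}. The straight-ray gauge does not need that choice.

Let $t$ and $z$ now be time and space coordinates on the cylinder. A Lorentzian metric for which the circles of constant $t$ are spacelike has the form
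\begin{equation}
ds^2=\Omega^2(dz+h_+dt)(dz+h_-dt),\qquad h_+<h_- . \label{metric}
\end{equation}
We identify metrics related by Weyl rescalings and by diffeomorphisms with a lift to $[0,1]\times\mathbb R$ that fixes both boundary lines pointwise.

\begin{theorem}
Each equivalence class of metrics (\ref{metric}) contains exactly one metric with $\Omega=1$ and $\partial_th_\pm=h_\pm\partial_z h_\pm$.
\end{theorem}

\begin{proof}
Let $X_\pm$ be the rays of $h_\pm$. Their holonomies satisfy $f_+>f_-$. An allowed diffeomorphism maps null curves to null curves with the same end points, so the pair $(f_+,f_-)$ is an invariant.

This pair determines the class. To see this, use the null coordinates $\sigma_\pm=X_\pm^{-1}(t,z)$. Along a ray of $h_+$, the coordinate $\sigma_-$ increases at the rate $(h_--h_+)/\partial_\sigma X_->0$. Hence $(\sigma_+,\sigma_-)$ is a diffeomorphism of the strip onto the region
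\[
\sigma_+\le\sigma_-\le f_-^{-1}\big(f_+(\sigma_+)\big),
\]
on which the metric is a positive multiple of $d\sigma_+d\sigma_-$. The boundary values are $(z,z)$ at $t=0$ and $(f_+^{-1}(z),f_-^{-1}(z))$ at $t=1$. The region and the boundary values depend only on $f_\pm$, and the construction commutes with translation by $2\pi$. Matching null coordinates therefore identifies any two metrics with the same pair.

The gauge conditions force $X_\pm=\sigma+t(f_\pm-\sigma)$. It remains to check that these straight rays give $h_+<h_-$. At any point $(t,z)$ they satisfy
\[
\sigma_\pm=z+th_\pm,\qquad f_\pm(\sigma_\pm)=z-(1-t)h_\pm .
\]
If $h_+\ge h_-$ there, then $\sigma_+\ge\sigma_-$ and
\[
f_+(\sigma_+)\le f_-(\sigma_-)\le f_-(\sigma_+)<f_+(\sigma_+),
\]
which is impossible.
\end{proof}

Both Virasoro constraints are retained. The first-order Lagrangian is $p\cdot\partial_t\varphi-h_+T_+-h_-T_-$, with $T_\pm=\mp\frac14(p\mp\partial_z\varphi)^2$. Its matter equations give (\ref{transport}) for each $T_\pm$ along its own rays. If the gauge conditions are imposed by multipliers vanishing at the ends, each multiplier obeys (\ref{pi}) with $\kappa=1$. As before, this forces $T_\pm=0$.

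\subsection{$W_N$ gravity}

An application to $W_3$ gravity was suggested in \cite{up}. We examine whether a global gauge exists there, using the standard description of induced chiral $W_N$ gravity by moving curves \cite{bfk,ok}.

A configuration is a smooth map $\psi(t,z)\in\mathbb R^N$ with fixed initial value $\psi_0(z)$, whose Wronskian matrix $W=(\psi,\partial\psi,\dots,\partial^{N-1}\psi)$ has determinant one. We take the vacuum monodromy, $\psi(t,z+2\pi)=(-1)^{N-1}\psi(t,z)$. The currents $u_j$ and gauge fields $h_j$ are defined by
\begin{equation}
\partial^N\psi+\sum_{j=2}^Nu_j\partial^{N-j}\psi=0,\qquad \bar\partial\psi=\sum_{j=1}^Nh_j\partial^{j-1}\psi .
\end{equation}
The compatibility conditions are the $W_N$ Ward identities.

Gauge transformations are $\delta\psi=\sum_j\varepsilon_j\partial^{j-1}\psi$, with parameters vanishing at $t=0,1$. Here $h_1$ and $\varepsilon_1$ are fixed by $\det W=1$. The columns of $W$ form a basis, so these are all the deformations of a configuration with fixed ends. The gauge orbits are therefore the smooth homotopy classes with fixed ends. A \emph{continuous global gauge} is a continuous map $P$ on configurations which is constant on each orbit and has $P(\psi)$ in the orbit of $\psi$.

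\begin{theorem}
A continuous global gauge exists for $N=2$. None exists for $N\ge3$, whether local or not.
\end{theorem}

\begin{proof}
For $N=2$ we have $\bar\partial\psi=h\partial\psi-\frac12(\partial h)\psi$ with $h=h_2$, so $\psi\circ X=X_\sigma^{1/2}\psi_0$. Configurations thus correspond to fields $h$. Two with the same holonomy are homotopic, by linear interpolation of $X$. Conversely, the holonomy is constant during a homotopy, since $[\psi(1,f(\sigma))]=[\psi_0(\sigma)]$ in $\mathbb{RP}^1$ and $z\mapsto[\psi(1,z)]$ is a local diffeomorphism. The straight-ray representative (\ref{line}) therefore defines $P$.

For $N\ge3$ we adapt Singer's argument \cite{singer}. Let $\gamma:SU(2)\to SO(3)\subset SL(N,\mathbb R)$ be the double cover. It is not null-homotopic in $SL(N,\mathbb R)$, because $\int\mathrm{tr}(\gamma^{-1}d\gamma)^3\neq0$.

For $q\in SU(2)$ choose a smooth path $q(t)$ from $1$ to $q$, and set $\psi^q=\gamma(q(t))\psi_0$. Since $SU(2)$ is simply connected, the orbit of $\psi^q$ depends only on $q$. The paths can be chosen continuously in a neighbourhood of any $q$. If $P$ exists, $P(\psi^q)$ is thus a well-defined continuous function of $q$.

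Its Wronskian matrix at $z=0$ is a continuous map $[0,1]\times SU(2)\to SL(N,\mathbb R)$. It equals a constant $W_0$ at $t=0$ and $\gamma(q)W_0$ at $t=1$. This gives a null-homotopy of $\gamma$, a contradiction.
\end{proof}

\section{Conclusion}

With the end-point conditions that motivate it, the gauge $\bar\partial h=0$ misses open sets of orbits and has solutions with $T\neq0$. Among the local scale-covariant gauges of evolution type, only $\bar\partial h=h\partial h$ is admissible. We have joined it to every conformal gauge through admissible gauges and related the BRST actions by an exact change of variables. This establishes the claim of \cite{up} that the loss of the Virasoro constraint is a gauge artifact, with a necessary correction to the target gauge. The straight-ray gauge also works for the closed string, while induced $W_N$ gravity with $N\geq3$ has a topological obstruction.

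The theorems concern smooth fields and BRST actions on the Lorentzian cylinder, and do not contradict formal perturbation theory on the plane. In the generating functional of (\ref{free}), the field-independent determinants of $L_\kappa$ cancel formally and leave an integral over the holonomy. We have not constructed a measure for that integral or treated the anomaly of the matter measure. Euclidean worldsheets and the free-scalar $W_3$ model of \cite{rm} are also left open.

\end{document}
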